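\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
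\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\DIM}{DIM}
\DeclareMathOperator{\ad}{ad}
\begin{document}

\title{Restrictions of simple highest weight modules\\
to arbitrary subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a simple module in the BGG category $\OO$ of a complex
semisimple Lie algebra $\g$, and $\h=\s+\f r$ a Levi decomposition of an
arbitrary Lie subalgebra. We prove that $X$ contains a simple
$\h$-module if and only if the radical $\f r$ acts locally finitely and
the associated variety of $X$ projects into an isotropic subvariety of
the nilpotent cone of $\s$. The restriction is then discretely
decomposable. This extends Kobayashi's criterion from symmetric pairs to
all subalgebras, and from a whole parabolic category to a single module.
For generalized Verma modules the condition is the closedness of an orbit
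on a flag variety. Isotropy follows from nilpotency if $\g$ is simply
laced, but not in types $B$, $C$, $F$. We also classify the symmetric
pairs for which the closed orbit criterion holds for each simple module
separately.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Program}

A simple module in the category $\OO$ of a complex semisimple Lie algebra
$\g$ may have zero socle as a module over a subalgebra $\h$. Kobayashi
\cite[Problem A]{K12} asked when the socle is non-zero. His main theorem
\cite[Theorem 4.1]{K12} concerns a symmetric pair $(\g,\g^\tau)$ and a
parabolic subalgebra $\p$: \emph{all} simple objects of $\OO^\p$ contain
simple $\g^\tau$-modules if and only if $G^\tau P$ is closed in
$G=\operatorname{Int}(\g)$. For other reductive subalgebras he proved the
`if' part; see also \cite[Proposition 3.2]{KOSS}.

For a \emph{single} simple module $X$ there are two natural guesses. One
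is the closed orbit condition for the largest parabolic subalgebra $\p_X$
such that $X\in\OO^{\p_X}$. The other is that the associated variety
$\V_\g(X)$ should project into the nilpotent cone of $\h$. The second
guess is correct for restrictions of Harish-Chandra modules of linear real
reductive groups to reductive subgroups: necessity is due to Kobayashi
\cite{K98}, and sufficiency was recently proved by Kitagawa \cite{Ki26}.
In the category $\OO$ both guesses fail (see Subsection \ref{ss:exc} and
Example \ref{ex:osc}):

\begin{observation}
For $(\g,\g^\tau)=(\f{sl}_4,\f{sp}_4)$, the restriction $X|_{\g^\tau}$ can
be discretely decomposable although $G^\tau P_X$ is not closed.
\end{observation}

\begin{observation}
For $(\g,\h)=(\f{sp}_4,\f{sp}_2)$, the restriction $X|_\h$ can have zero
socle although $\V_\g(X)$ projects into the nilpotent cone of $\h$.
\end{observation}

We therefore consider the following problems.
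\begin{description}
\item[Problem I.] For an arbitrary Lie subalgebra $\h$ and a given simple
$X\in\OO$, decide whether $X$ contains a simple $\h$-module.
\item[Problem II.] Find out when the two guesses are correct.
\end{description}

Our main result, Theorem \ref{thm:main}, solves Problem I. Write
$\h=\s+\f r$ with $\s$ semisimple and $\f r$ the radical. Then
\[
X \text{ contains a simple $\h$-module}\iff
\f r\subset\p_X \text{ and } \overline{\pr_\s\V_\g(X)} \text{ is isotropic},
\]
and in this case $X|_\h$ is discretely decomposable. Here `isotropic' means
that the variety lies in the nilpotent cone and that the Kirillov--Kostant
form vanishes on it. The simple $\h$-modules that occur need not be highest
weight modules. The central step is to show that they are nevertheless
holonomic (Theorem \ref{thm:hol}).

For Problem II we obtain three results.
\begin{enumerate}[1)]
\item For generalized Verma modules the closed orbit criterion holds for
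every subalgebra, reductive or not (Theorem \ref{thm:closed}). This
contains \cite[Theorem 4.1]{K12}.
\item If $\g$ is simply laced, nilpotency of the projection implies its
isotropy (Theorem \ref{thm:ADE}). This fails whenever the Dynkin diagram
has a double edge. We do not decide whether this simplification holds for
$G_2$.
\item For symmetric pairs the closed orbit criterion holds module by
module, except for three classical families and four exceptional pairs,
for each of which it fails (Theorem \ref{thm:sym}). In particular it
always holds for tensor products (Corollary \ref{cor:tensor}).
\end{enumerate}

The use of projected associated varieties in branching problems comes from
\cite{K98,K12}. Theorem \ref{thm:hol} rests on a finiteness theorem of
Kitagawa \cite{Ki23}. As an auxiliary step we need the equality of
associated varieties expected in \cite[Remark 4.11]{K12}; see also
\cite[Conjecture 5.11]{K11} and \cite{Ki24}. We prove the required case by
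reduction modulo $p$. The idea of exploiting the equidimensionality of
supports over the $p$-centre is taken from Bitoun \cite{Bi}; reductions of
simple highest weight modules are also studied by Westaway \cite{W}.

\medskip
\textbf{Notation:} $U_n(\g)$ is the standard filtration of $U(\g)$, $\DIM$
is the Gelfand--Kirillov dimension, and $\f{sp}_{2n}$ acts on $\CC^{2n}$.

\section{Restrictions of generalized Verma modules}

In this section we dispose of the radical of $\h$, and extend the closed
orbit criterion to all subalgebras.

\subsection{Highest weight modules and associated varieties}

Let $\f b=\f j+\f n$ be the Borel subalgebra defining $\OO$, and $B=TN$ the
corresponding subgroup of $G$. We fix root vectors $e_\gamma$, and write
$x_\gamma$ $(\gamma>0)$ for the dual coordinates on $\f n$.

For a finitely generated $\h$-module $Y$, the associated variety
$\V_\h(Y)\subset\h^*$ is the support of $\gr Y$ for a good filtration. It
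is additive in exact sequences, and is unchanged by tensoring with a
non-zero finite dimensional module \cite[Chapter 17]{Ja}. Let
$\pr_\h\colon\g^*\to\h^*$ be the restriction map. The Killing form $\kappa$
of $\g$ identifies $\g^*$ with $\g$, and $\s^*$ with $\s$ for every
semisimple subalgebra $\s$. Then $\pr_\s$ is the orthogonal projection, and
$\V_\g(X)$ is a closed $B$-stable cone in $\f n$ for $X\in\OO$.

Following \cite{K12}, a module is \emph{discretely decomposable} if it is
the union of an increasing sequence of submodules of finite length.

\begin{lemma}[cf.\ \cite{K98}]\label{lem:AV}
{\rm 1)} For any vector $y$ in a $\g$-module,
$\pr_\h\V_\g(U(\g)y)\subset\V_\h(U(\h)y)$.

\noindent{\rm 2)} All non-zero finitely generated $\h$-submodules of a
simple $\g$-module have the same associated variety.
\end{lemma}

\begin{proof}
1) The two varieties are defined by the symbols of $\Ann_{U(\g)}y$ and of
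its subset $\Ann_{U(\h)}y$.
2) If $Y,Y'$ are two such submodules, then $Y'\subset U_n(\g)Y$ for some
$n$, and $U_n(\g)Y$ is a quotient of $U_n(\g)\otimes Y$.
\end{proof}

Let $X\in\OO$ be simple. The elements of $\g$ acting locally finitely on
$X$ form a subalgebra \cite{F}. It contains $\f b$, and is the parabolic
subalgebra $\p_X$ of Section 1. By Lemma \ref{lem:AV} 2), any element
having an eigenvector in $X$ belongs to $\p_X$. The action of $\p_X$
integrates to the universal cover of $P_X$. Hence $X$ is a highest weight
module for every Borel subalgebra of $\p_X$, and every Cartan subalgebra of
$\p_X$ acts semisimply.

\subsection{The action of the radical}

From now on $\h=\s+\f r$ is a Levi decomposition of a subalgebra of $\g$.

\begin{fact}[{Borel--Tits \cite[\S3]{BT}}]\label{fact:BT}
Let $\h$ be a subalgebra of a semisimple Lie algebra, and $\f v$ an ideal
of $\h$ consisting of nilpotent elements. Then there is a parabolic
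subalgebra containing $\h$ whose nilradical contains $\f v$.
\end{fact}

\begin{proposition}\label{prop:rad}
Let $Y$ be a simple $\h$-submodule of $X\in\OO$. Then $\f r$ acts on $Y$ by
scalars. In particular, $Y$ is a simple $\s$-module.
\end{proposition}

\begin{proof}
Since $Y$ embeds in a composition factor, we may assume $X$ is simple. The
ideal $\f v=[\h,\f r]$ acts nilpotently on every finite dimensional
$\h$-module, in particular on $\g$. Take a parabolic subalgebra $\f q$ as
in Fact \ref{fact:BT}. The intersection $\f q\cap\f b$ contains a Cartan
subalgebra of $\g$, and hence an element $z$ defining a
$\mathbb Z$-grading with $\f q=\g_{\ge0}$ and $\f v\subset\g_{\ge1}$. The
eigenspaces of $z$ give a compatible grading
$X=\bigoplus_{k\in\mathbb Z}X_k$.

As $Y$ is cyclic and $\h\subset\g_{\ge0}$, there is a largest $k$ with
$Y\subset X_{\ge k}$. The submodule $\f vY\subset X_{\ge k+1}$ is proper,
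and so is zero. Thus $\f r$ commutes with $\h$ on $Y$, and Dixmier's form
of Schur's lemma applies.
\end{proof}

\subsection{Criterion by closed orbits}

Let $H$ be the smallest algebraic subgroup of $G$ whose Lie algebra
contains $\h$. Let $\p=\f l+\f u$ be a standard parabolic subalgebra, and
$M^\g_\p(\lambda)$ the generalized Verma module of highest weight $\lambda$.

\begin{theorem}\label{thm:closed}
For any Lie subalgebra $\h$ of $\g$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item Every simple $X\in\OO^\p$ is discretely decomposable over $\h$.
\item Every simple $X\in\OO^\p$ contains a simple $\h$-module.
\item Some $M^\g_\p(\lambda)$ contains a simple $\h$-module.
\item $HP$ is closed in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (iv) says that $H\cap P$ contains a Borel subgroup of $H$, that is,
\begin{equation}\label{eq:closed}
\f r\subset\p\quad\text{and}\quad \s\cap\p \text{ is parabolic in }\s.
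\end{equation}
If this holds, a finitely generated $\h$-submodule of $X\in\OO^\p$ is
finitely generated over $\s$ and locally finite under a Borel subalgebra of
$\s$. It therefore has finite length, whence (i). The implications
(i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.

Assume (iii), and let $Y=U(\h)y$ be a simple submodule. The module
$M^\g_\p(\lambda)$ is free over the enveloping algebra of the opposite
nilradical. So every non-zero $\g$-submodule has Gelfand--Kirillov
dimension $\dim\f u$, and associated variety $\f u$. Lemma \ref{lem:AV},
applied to $\f r$ and $\s$, and Proposition \ref{prop:rad} show that
$\f r\subset\f u^\perp=\p$ and $\pr_\s(\f u)\subset\V_\s(Y)$. The last
variety consists of nilpotent elements, since $Y$ has an infinitesimal
character.

Put $\f q=\s\cap\p$. Its orthogonal complement $\f q^\perp$ in $\s$ is
$\pr_\s(\f u)$. A linear space of nilpotent elements is orthogonal to
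itself, so $\f q^\perp\subset\f q$, and $\f q^\perp$ is an ideal of $\f q$.
Fact \ref{fact:BT} gives a parabolic subalgebra $\f q_1$ of $\s$ with
$\f q\subset\f q_1$ and $\f q^\perp\subset\f q_1^\perp$. Hence
$\f q=\f q_1$, which proves \eqref{eq:closed}.
\end{proof}

\section{Restrictions of a single simple module}

This section solves Problem I.

\subsection{Criterion for discrete decomposability}

Let $\mathcal N_\s$ be the nilpotent cone of $\s^*\simeq\s$, and
$\omega_{\mathbb O}$ the Kirillov--Kostant form of a nilpotent orbit
$\mathbb O$. For an irreducible closed $Z\subset\mathcal N_\s$, let
$\mathbb O_Z$ be the orbit meeting $Z$ in a dense subset.

\begin{definition}
A closed subset of $\s^*$ is \emph{isotropic} if it lies in $\mathcal N_\s$
and, for each irreducible component $Z$, the form $\omega_{\mathbb O_Z}$
vanishes on the smooth locus of $Z\cap\mathbb O_Z$. A finitely generated
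$\s$-module is \emph{holonomic} if its associated variety is isotropic.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be a simple module in $\OO$, and $\h=\s+\f r$ any Lie subalgebra of
$\g$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $X$ contains a simple $\h$-module.
\item $X|_\h$ is discretely decomposable.
\item $\f r\subset\p_X$, and $\overline{\pr_\s\V_\g(X)}$ is isotropic.
\end{enumerate}
In this case every simple $\h$-submodule of $X$ is a simple holonomic
$\s$-module with associated variety $\overline{\pr_\s\V_\g(X)}$.
\end{theorem}

\noindent\textbf{Strategy of the proof.}
For (i)$\Rightarrow$(iii) we show that simple submodules are holonomic
(Subsection \ref{ss:simple}). For (iii)$\Rightarrow$(ii) we compute the
associated variety of a cyclic $\s$-submodule (Subsection \ref{ss:modp}),
and use that holonomic modules have finite length (Subsection \ref{ss:hol}).

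\subsection{Holonomic modules}\label{ss:hol}

Let $G_\s\subset G$ be the connected subgroup with Lie algebra $\s$, let
$\f B$ be its flag variety, and $\pi\colon T^*\f B\to\mathcal N_\s$ the
Springer map. We use two standard facts about the symplectic form $\omega$
of $T^*\f B$ (see \cite[\S\S1.3, 3.3]{CG}). First, subvarieties of
isotropic subvarieties are isotropic. Second,
\begin{equation}\label{eq:Spr}
\phi^*\omega=(\pi\phi)^*\omega_{\mathbb O}
\end{equation}
for every morphism $\phi$ from a smooth variety into $\pi^{-1}(\mathbb O)$.

\begin{lemma}[{cf.\ \cite[Lemma 5.1]{L}}]\label{lem:iso}
For a closed $Z\subset\mathcal N_\s$, the following are equivalent:
{\rm(a)} $Z$ is isotropic; {\rm(b)} $\pi^{-1}(Z)$ is isotropic;
{\rm(c)} $Z\subset\pi(\Lambda)$ for a closed isotropic
$\Lambda\subset T^*\f B$.
In particular, closed subsets of isotropic sets are isotropic.
\end{lemma}

\begin{proof}
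By \eqref{eq:Spr}, an irreducible closed subset of $T^*\f B$ is isotropic
if and only if its image is. Since $\pi$ is proper and surjective, each of
(a), (b) implies (c). Under (c), every irreducible closed subset of $Z$ is
the image of an irreducible closed subset of $\Lambda$, and so is
isotropic. This gives (a) and (b).
\end{proof}

We use Beilinson--Bernstein localization \cite{BB,HTT}. Let $\D_\nu$ be the
sheaf of twisted differential operators on $\f B$ for a dominant
infinitesimal character $\nu$. The functor $\Gamma$ is exact and sends
simple modules to simple modules or zero. Every $\s$-module with
infinitesimal character $\nu$ is recovered from its localization, and
$\Gamma$ is an equivalence if $\nu$ is regular. For coherent $\mathcal Y$
we have $\V_\s(\Gamma\mathcal Y)\subset\pi(\operatorname{Ch}\mathcal Y)$
\cite{BoBr}. Thus $\Gamma\mathcal Y$ is holonomic if $\mathcal Y$ is.

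No infinitesimal character is assumed in the next lemma.

\begin{lemma}\label{lem:length}
A holonomic $\s$-module $Y$ has finite length.
\end{lemma}

\begin{proof}
Let $\widetilde{\f B}$ be the quotient of $G_\s$ by a maximal unipotent
subgroup, and put $\mathcal L(Y)=\D_{\widetilde{\f B}}\otimes_{U(\s)}Y$.
The characteristic variety of $\mathcal L(Y)$ lies in the preimage of
$\V_\s(Y)$ under the moment map. Since $\V_\s(Y)\subset\mathcal N_\s$, this
preimage is $\widetilde{\f B}\times_{\f B}\pi^{-1}(\V_\s(Y))$, and has
dimension at most $\dim\widetilde{\f B}$ by Lemma \ref{lem:iso}. So
$\mathcal L(Y)$ is holonomic, and its endomorphism algebra is finite
dimensional.

A simple $\s$-module embeds in the sections of the pull-back of its
localization to $\widetilde{\f B}$. Hence the right exact functor
$\mathcal L$ kills no simple module, and so no non-zero finitely generated
module. Let $z$ be central in $U(\s)$. For all but finitely many $c\in\CC$,
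the operator $z-c$ is invertible on $\mathcal L(Y)$. It is then surjective
on $Y$, and bijective because $Y$ is noetherian. For $y\in Y$ the
uncountably many vectors $(z-c)^{-1}y$ are linearly dependent, so a non-zero
polynomial in $z$ kills $y$.

Thus $Y$ has a finite filtration whose quotients have infinitesimal
characters. Their localizations are holonomic by Lemma \ref{lem:iso}, and
hence of finite length. The same follows for $Y$.
\end{proof}

\subsection{Holonomicity of simple submodules}\label{ss:simple}

The following is the case $K=K'=\{e\}$ of \cite[Theorem 1.4]{Ki23}.

\begin{fact}[Kitagawa]\label{fact:Ki}
Let $X\in\OO$, and let $M$ be a right Verma module of $\s$ for any Borel
subalgebra of $\s$. Then each $\Tor_i^{U(\s)}(M,X)$ has finite length over
the centralizer $U(\g)^\s$.
\end{fact}

\begin{theorem}\label{thm:hol}
Every simple $\s$-submodule $Y$ of a module $X\in\OO$ is holonomic.
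\end{theorem}

\begin{proof}
Write $Y=\Gamma\mathcal Y$ with $\mathcal Y$ a simple $\D_\nu$-module.

\emph{Step 1: reduction to regular $\nu$.}
Twisting $\mathcal Y$ by a line bundle gives a simple
$\D_{\nu+2\rho}$-module, where $2\rho$ is the sum of the positive roots of
$\s$. Its global sections form a simple module $Y_1$ with regular
infinitesimal character. By the translation principle, $Y$ is a direct
summand of $F\otimes Y_1$, where $F$ is the simple finite dimensional
$G_\s$-module of lowest weight $-2\rho$. It thus suffices to treat $Y_1$.
By adjunction $Y_1\subset F^*\otimes Y$. Since $F^*$ occurs in a finite
dimensional $\g$-module $E$, we have $Y_1\subset E\otimes X\in\OO$. So we
may assume that $\nu$ is regular.

\emph{Step 2: vanishing of higher Tor.}
Put $U=U(\s)$ and $r=\operatorname{rank}\s$. The sheaf $\D_\nu$ is flat over
the central reduction $U_\nu$, and $U_\nu$ has a Koszul resolution of length
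$r$ over $U$. Hence the sheaves $\mathcal T_j(L)=\Tor_j^U(\D_\nu,L)$ vanish
for $j>r$ and any $\s$-module $L$, and $\mathcal T_r(Y)\simeq\mathcal Y$.
The fibre $M_b$ of $\D_\nu$ at $b\in\f B$ is a right Verma module. As
$\D_\nu$ is flat over the structure sheaf $\OO_{\f B}$, there is a spectral
sequence
\[
\Tor_i^{\OO_{\f B}}(\CC_b,\mathcal T_j(L))\Longrightarrow\Tor^U_{i+j}(M_b,L).
\]

Let $\Sigma$ be an irreducible component of the support of $\mathcal Y$, of
codimension $c$. The local ring of $\f B$ at the generic point of $\Sigma$
is regular of dimension $c$. So any coherent sheaf has projective dimension
at most $c$ at the points of a dense open subset of $\Sigma$. If $L$ has
countable dimension, each $\mathcal T_j(L)$ is a countable union of coherent
sheaves. Therefore, for $b$ outside a countable union of proper closed
subsets of $\Sigma$,
\begin{equation}\label{eq:tor}
\Tor^U_{c+r+1}(M_b,L)=0,\qquad
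\Tor^U_{c+r}(M_b,L)\simeq\Tor_c^{\OO_{\f B}}(\CC_b,\mathcal T_r(L)).
\end{equation}

\emph{Step 3: finiteness of the fibre.}
Let $W=\Hom_\s(Y,X)\ne0$. Since $\operatorname{End}_\s(Y)=\CC$, evaluation
$Y\otimes W\to X$ is an injection of $U\otimes U(\g)^\s$-modules. Apply
\eqref{eq:tor} to $Y$ and to $X/(Y\otimes W)$. For very general
$b\in\Sigma$ we get an injection of $U(\g)^\s$-modules
\[
\Tor_c^{\OO_{\f B}}(\CC_b,\mathcal Y)\otimes W\hookrightarrow\Tor^U_{c+r}(M_b,X),
\]
where the action on the left is on $W$ alone. By Fact \ref{fact:Ki},
$\Tor_c^{\OO_{\f B}}(\CC_b,\mathcal Y)$ is finite dimensional.

By Kashiwara's equivalence, on a small open set $\Omega$ meeting $\Sigma$
the module $\mathcal Y$ is the direct image of a coherent twisted
$\D$-module $\mathcal Y_0$ on the smooth variety $\Sigma\cap\Omega$. By
generic freeness we may assume that $\mathcal Y_0$ is free over the
structure sheaf. Its fibre at $b$ is isomorphic to
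$\Tor_c^{\OO_{\f B}}(\CC_b,\mathcal Y)$, so its rank is finite. Hence
$\mathcal Y|_\Omega$ is holonomic and non-zero. Being simple, $\mathcal Y$
embeds in the direct image of $\mathcal Y|_\Omega$, which is holonomic.
\end{proof}

\subsection{Associated varieties of cyclic submodules}\label{ss:modp}

\begin{proposition}\label{prop:AV}
Let $X\in\OO$ be simple, and $Y$ a non-zero finitely generated
$\s$-submodule. Then $\V_\s(Y)=\overline{\pr_\s\V_\g(X)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:AV} we may take $Y=U(\s)v$ with $v$ a highest weight
vector, and only `$\subset$' needs proof. Let $f\in S(\s)$ be homogeneous
and vanish on $\pr_\s\V_\g(X)$. We must show $(\gr Y)[f^{-1}]=0$. Put
$d=\DIM X$. We use three known results.
\begin{enumerate}[(a)]
\item $A=U(\g)/\Ann X$ has $\DIM A=2d$ \cite[Chapter 10]{Ja}.
\item $\dim(\mathbb O\cap\f n)=\frac12\dim\mathbb O$ for every nilpotent
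orbit of $\g$ \cite[\S3.3]{CG}. Hence the closed cone
$C=\{x\in\f n:\operatorname{rank}\ad x\le2d\}$ has dimension at most $d$.
\item If all non-zero submodules of a finitely generated $U(\g)$-module have
the same Gelfand--Kirillov dimension, then so do those of its graded module
for a suitable good filtration \cite[A:IV 4.11]{Bj}.
\end{enumerate}
Give $X$ a filtration as in (c). By Noether normalization, $\gr X$ is finite
and torsion free over a polynomial subring
$\CC[t]=\CC[t_1,\dots,t_d]$ of $S(\g)$. Fix an embedding
$\gr X\subset\CC[t]^m$. A power of $f$ kills $\gr X$.

\emph{Step 1: reduction modulo $p$.}
Choose a finitely generated subring $R\subset\CC$ over which all these data
are defined. This includes a Chevalley form of $\g$ on which $\kappa$ is
non-degenerate, the embedding $G_\s\subset G$, the highest weight, a
presentation of $X$, and a finite dimensional $G$-stable space generating
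$\Ann X$. Put $Y_R=U(\s_R)v\subset X_R$. The module
\[
\bigoplus_{n\ge0}U_n(\g_R)Y_R/U_{n-1}(\g_R)Y_R
\]
is cyclic over the enveloping algebra of $\s_R\ltimes(\g_R/\s_R)$, where
$\g_R/\s_R$ is an abelian ideal. Generic freeness holds for finitely
generated modules over enveloping algebras, as one sees by passing to
graded modules. After inverting an element of $R$, we may therefore assume
that this module is $R$-free, and likewise
\[
\gr X_R,\quad \gr A_R,\quad \gr Y_R,\quad(\gr Y_R)[f^{-1}],\quad
R[t]^m/\gr X_R .
\]
In particular, $Y_R$ is an $R$-direct summand of $X_R$.

The ring $R$ maps to a number field, and a number field has infinitely many
primes of degree one. So there is a homomorphism $R\to\mathbb F_p$ with $p$
as large as we wish. Extend scalars to $k=\overline{\mathbb F}_p$. Then
$Y_k\subset X_k$, $\DIM A_k=2d$ and $\dim C_k\le d$. Moreover
$\gr X_k\subset k[t]^m$, so every non-zero submodule of $X_k$ has
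Gelfand--Kirillov dimension $d$.

\emph{Step 2: the support over the $p$-centre.}
The map $a\mapsto a^p-a^{[p]}$ extends to a $G_k$-equivariant,
$p$-semilinear homomorphism $\xi$ from $S(\g_k)$ to the centre of $U(\g_k)$.
It sends $S(\s_k)$ into $U(\s_k)$. For homogeneous $\varphi$, the symbol of
$\xi(\varphi)$ is $\varphi^p$. For a finitely generated $U(\g_k)$-module
$L$, let $\Sigma(L)\subset\g_k^*\simeq\g_k$ be the zero set of
$\{\varphi:\xi(\varphi)L=0\}$. A good filtration of $L$ is also good over
the image of $\xi$. Hence $\V_{\g_k}(L)$ is the asymptotic cone of
$\Sigma(L)$, and $\DIM L=\dim\Sigma(L)$.

We claim that $\Sigma(X_k)$ is a cone. The highest weight takes values in
$\mathbb F_p$ on the coroots, so $\xi(\f b_k)v=0$ and
$\Sigma(X_k)\subset\f n_k$. Also $\Sigma(X_k)\subset\Sigma(A_k)$, which is
$G_k$-stable of dimension $2d$. As
$\operatorname{rank}\ad x\le\dim G_kx$, we get $\Sigma(X_k)\subset C_k$.

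The prime ideal of any irreducible component of $\Sigma(X_k)$ is an
associated prime of $X_k$, so it kills a non-zero $U(\g_k)$-submodule. By
Step 1 this component has dimension at least $d$. It is therefore an
irreducible component of the cone $C_k$, and so is itself a cone. This
proves the claim, and gives $\Sigma(X_k)=\V_{\g_k}(X_k)$.

\emph{Step 3: conclusion.}
Now $f$ vanishes on $\Sigma(X_k)$. So a power of $\xi(f)\in U(\s_k)$ kills
$X_k$, and hence $Y_k$. Taking symbols, a power of $f$ kills $\gr Y_k$.
Thus the free $R$-module $(\gr Y_R)[f^{-1}]$ vanishes after tensoring with
$k$, and is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The implication (ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(iii). Let $Y$ be a simple $\h$-submodule. By Proposition
\ref{prop:rad}, every element of $\f r$ has an eigenvector, so
$\f r\subset\p_X$. Moreover $Y$ is simple over $\s$, and hence holonomic by
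Theorem \ref{thm:hol}. Proposition \ref{prop:AV} gives (iii) and the last
assertion.

(iii)$\Rightarrow$(ii). Since $U(\h)=U(\s)U(\f r)$ and $\f r$ acts locally
finitely, a finitely generated $\h$-submodule of $X$ is finitely generated
over $\s$. It is holonomic by Proposition \ref{prop:AV}, and has finite
length by Lemma \ref{lem:length}. \qed

\section{Nilpotency and isotropy}

In this section we ask whether isotropy in Theorem \ref{thm:main} can be
weakened to nilpotency.

\subsection{Dependence on the root system}

\begin{example}\label{ex:osc}
Suppose the Dynkin diagram of $\g$ has a double edge, and let
$\f{sp}_4\simeq S^2(\CC^4)$ be the corresponding subalgebra. Choose a simple
$X\in\OO$ whose highest weight vector generates the even part of the
oscillator representation of $\f{sp}_4$. The associated variety of the
latter is $\{w^2:w\in L\}$ for a Lagrangian plane $L$. Write
$\CC^4=W_1\oplus W_2$ as an orthogonal sum of symplectic planes with
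$L\cap W_2=0$, and put $\s=\f{sp}(W_1)$. By Proposition \ref{prop:AV}
applied to $\f{sp}_4$,
\[
\overline{\pr_\s\V_\g(X)}=\{w^2:w\in W_1\}=\mathcal N_\s .
\]
This is not isotropic, so $X$ contains no simple $\s$-module.
\end{example}

\begin{theorem}\label{thm:ADE}
Suppose all simple factors of $\g$ are of type $A$, $D$ or $E$. Then the
conditions of Theorem \ref{thm:main} hold if and only if $\f r\subset\p_X$
and $\pr_\s\V_\g(X)\subset\mathcal N_\s$.
\end{theorem}

\subsection{Differential forms on orbital varieties}

Every irreducible component $V$ of $\V_\g(X)$ is the closure of
$\operatorname{Ad}(B)\f n_w$, where $\f n_w=\f n\cap\operatorname{Ad}(w)\f n$
for some Weyl group element $w$ \cite{Jo,BoBr}. Call a rational $1$-form on
$V$ \emph{admissible} if
\begin{enumerate}[1)]
\item its pull-back by any dominant morphism from a smooth irreducible
variety is regular, and
\item it has degree one under dilations and kills the Euler vector field.
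\end{enumerate}

\begin{proposition}\label{prop:forms}
If $\g$ is simply laced, every admissible form on $V$ is zero.
\end{proposition}

\begin{proof}
Pulling back to the vector bundle $E=B\times_T\f n_w$, we see that the
admissible forms make up a rational $B$-module. Suppose it is non-zero, and
take a $B$-eigenvector $\vartheta$. On a fibre of $E$, the form $\vartheta$
has constant coefficients and kills the Euler field. So it vanishes along
the fibres.

Let $\f b$ act on functions by derivations, and put $\phi_a=\vartheta(a)$
for $a\in\f b$. This function has degree one. It is regular on the
normalization $\widetilde V$, by 1) applied to the smooth locus of
$\widetilde V$. The $N$-invariance of $\vartheta$ gives
$e\phi_a=\phi_{[e,a]}$ for $e\in\f n$. In particular,
\begin{equation}\label{eq:phi}
e_\beta\phi_h=-\beta(h)\phi_{e_\beta}\qquad(h\in\f j,\ \beta>0).
\end{equation}
The tangent spaces of $E$ are spanned by the fibres and by $\f b$. The
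computation \eqref{eq:phi} therefore shows:
\begin{itemize}
\item[$(*)$] An $N$-invariant rational $1$-form on $V$ that kills $\f j$ and
vanishes along general fibres of $E$ is zero.
\end{itemize}

Thus $\phi_h\ne0$ for some $h\in\f j$. All the $\phi_h$ have the same
$T$-weight $-\gamma$, with $\gamma$ in the root lattice. Take an equation
of integral dependence $\phi_h^m+f_1\phi_h^{m-1}+\dots+f_m=0$, where
$f_i\in\CC[\f n]$ has degree $i$ and weight $-i\gamma$. Some $f_i$ is
non-zero, and each monomial of $f_i$ expresses $\gamma$ as the average of
$i$ positive roots. Since $\g$ is simply laced, we can normalize the inner
product so that all roots are shortest non-zero vectors of the root lattice.
By strict convexity these $i$ roots all equal $\gamma$. So $\gamma$ is a
positive root and $f_i\in\CC x_\gamma^i$. It follows that
\[
\phi_h=c(h)u,\qquad u=x_\gamma|_V\ne0,\quad 0\ne c\in\f j^*.
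\]

As $T$ preserves the fibre $\f n_w$ of $E$, the function $u$ vanishes on
$\f n_w$. Hence $u$ is not $N$-invariant, and $y:=e_\alpha u\ne0$ for some
$\alpha>0$. By \eqref{eq:phi}, $e_\beta u\neq0$ forces $c$ to be proportional
to $\beta$. So $e_\beta u=0$ for all positive $\beta\ne\alpha$, and we may
rescale $\vartheta$ so that $c=-\alpha$. Then $y=\phi_{e_\alpha}$, whence
$e_\alpha y=0$. For $\beta\ne\alpha$ we have
$e_\beta y=[e_\beta,e_\alpha]u=0$. Thus $N$ fixes $y$ and changes $u/y$ by
additive constants. Consequently $y\,d(u/y)$ is $N$-invariant and vanishes
along the fibres of $E$. Its value on $h\in\f j$ is $-\alpha(h)u$. By $(*)$,
\[
\vartheta=y\,d(u/y)=du-u\,\frac{dy}{y}.
\]

Finally, $e_\gamma\in V$, because
$t^{-2}\operatorname{Ad}(\gamma^\vee(t))x\to x_\gamma(x)e_\gamma$ as
$t\to\infty$ for $x\in V$. At this point $u\ne0$, while the linear function
$y$, of weight $\alpha-\gamma$, vanishes. So the divisor of $y$ on
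$\widetilde V$ has a component on which $u$ is not identically zero. There
$\vartheta$ has a pole, contrary to 1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ADE}]
Let $V$ be a component of $\V_\g(X)$, and suppose that
$Z=\overline{\pr_\s V}$ lies in $\mathcal N_\s$. The form
$\omega_{\mathbb O_Z}$ has degree one, so it equals $d\theta$, where
$\theta$ is its contraction with the Euler field. It suffices to show that
the pull-back $\vartheta$ of $\theta$ to $V$ is admissible. Indeed,
$\vartheta$ is then zero, and $Z$ is isotropic.

Condition 2) is clear. For 1), let $M\to V$ be dominant with $M$ smooth.
Since $\pi$ is proper and surjective, there is a proper, generically finite
surjection $M'\to M$, with $M'$ smooth, such that $M'\to Z$ lifts to
$T^*\f B$. Apply \eqref{eq:Spr} on a dense open subset of
$\CC^\times\times M'$ and contract with the Euler field. We find that on
$M'$ the form $\vartheta$ is the pull-back of the Liouville form, and so is
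regular. Taking the trace shows that it is regular on $M$.
\end{proof}

\section{Closed orbits and symmetric pairs}

We return to the setting of \cite{K12}, and determine when its criterion
holds for each simple module separately.

\subsection{Classification theorem}

Let $\tau$ be an involution of $\g$. In this section highest weight modules
are taken with respect to arbitrary Borel subalgebras.

\begin{theorem}\label{thm:sym}
The following conditions on $(\g,\g^\tau)$ are equivalent:
\begin{enumerate}[\upshape(i)]
\item A simple highest weight module $X$ contains a simple $\g^\tau$-module
if and only if $G^\tau P_X$ is closed in $G$.
\item No irreducible factor of $(\g,\g^\tau)$ is isomorphic to one of
\begin{gather*}
(\f{sl}_{2n},\f{sp}_{2n})\ \ (n\ge2),\qquad
(\f{so}_{p+q},\f{so}_p\oplus\f{so}_q)\ \ (p\ge4,\ q\text{ odd}),\\
(\f{sp}_{2p+2q},\f{sp}_{2p}\oplus\f{sp}_{2q})\ \ (p,q\ge1),\\
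(\f e_6,\f f_4),\quad(\f e_6,\f{sp}_8),\quad
(\f f_4,\f{so}_9),\quad(\f f_4,\f{sp}_6\oplus\f{sl}_2).
\end{gather*}
\end{enumerate}
\end{theorem}

The pair $(\g\oplus\g,\operatorname{diag}\g)$ is not in the list. We thus
obtain \cite[Corollary 4.4]{K12} for individual modules:

\begin{cor}\label{cor:tensor}
The tensor product of two simple highest weight modules $X_1$, $X_2$
contains a simple $\g$-module if and only if $\p_{X_1}\cap\p_{X_2}$ is
parabolic.
\end{cor}

\subsection{Quadratic monomials on associated varieties}

Let $X\in\OO$ be simple, and write $\p_X=\f l+\f u$.

\begin{lemma}\label{lem:mono}
{\rm1)} If $I\subset\Delta(\f u)$ consists of mutually orthogonal simple
roots, then $\bigoplus_{\alpha\in I}\g_\alpha\subset\V_\g(X)$.

\noindent{\rm2)} If $\gamma,\gamma'\in\Delta(\f u)$ and
$(\gamma,\gamma')\ge0$, then $x_\gamma x_{\gamma'}$ does not vanish
identically on $\V_\g(X)$.
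\end{lemma}

\begin{proof}
1) Filtering $X$ from a highest weight vector, we get $\gr X=S(\f n_-)/J$
with $J$ a $\f j$-stable ideal. The weight spaces of $S(\f n_-)$ with weight
in $\mathbb ZI$ are each spanned by one monomial in the $e_{-\alpha}$,
$\alpha\in I$. These root vectors are not in $\p_X$, so they act injectively
on $X$. Hence $J$ has no weight in $\mathbb ZI$, and vanishes on
$\bigoplus_{\alpha\in I}\g_\alpha$.

2) Choose simple roots $\alpha,\alpha'\in\Delta(\f u)$ in the supports of
$\gamma,\gamma'$ respectively. We can take them equal or orthogonal.
Otherwise they are adjacent and each lies in only one of the two supports.
As supports are connected and the Dynkin diagram has no cycles, the supports
are then disjoint and adjacent, which gives $(\gamma,\gamma')<0$.

By 1), the irreducible set $\operatorname{Ad}(B)(\g_\alpha+\g_{\alpha'})$
lies in $\V_\g(X)$. Its span contains $\g_\gamma$ and $\g_{\gamma'}$, so
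neither $x_\gamma$ nor $x_{\gamma'}$ vanishes on it.
\end{proof}

\subsection{Proof of (ii)$\Rightarrow$(i)}

The `if' part of (i) is Theorem \ref{thm:closed}. Suppose $X$ contains a
simple $\g^\tau$-module. By Theorem \ref{thm:main}, the centre of $\g^\tau$
lies in $\p_X$, and $x+\tau x$ is nilpotent for all
$x\in\V_\g(X)\subset\f u$. Hence
\begin{equation}\label{eq:Q}
Q(x):=\kappa(x,\tau x)=0\qquad\text{on }\V_\g(X).
\end{equation}
These properties, and the closedness of $G^\tau P_X$, can be checked factor
by factor. So we assume that the pair is irreducible.

Choose a Borel subalgebra $\f b\subset\p_X$ with $\dim(\f b\cap\tau\f b)$
maximal, and a $\tau$-stable Cartan subalgebra $\f j\subset\f b$
\cite[Lemma 4.5]{K12}. Put $\sigma=-\tau$ on $\f j^*$, and
\[
\Phi=\{\gamma>0:\sigma\gamma>0\},\qquad |\Phi|=\dim\f b/(\f b\cap\tau\f b).
\]
If $\Phi$ is empty, then $\f b$ is $\tau$-stable, and $G^\tau P_X$ is closed
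by \eqref{eq:closed}.

We claim that $\Phi\subset\Delta(\f u)$. Otherwise $\Phi$ contains a simple
root $\alpha$ of $\f l$. If $\sigma\alpha\ne\alpha$, replacing $\f b$ by
$s_\alpha\f b$ replaces $\Phi$ by $\Phi\setminus\{\alpha,\sigma\alpha\}$. If
$\sigma\alpha=\alpha$, we replace the summand $\f j+\g_\alpha$ of $\f b$ by
a $\tau$-stable Borel subalgebra of $\f j+\g_\alpha+\g_{-\alpha}$. In both
cases $\dim(\f b\cap\tau\f b)$ increases, a contradiction.

On $\f n$ we have $Q=\sum_{\gamma\in\Phi}c_\gamma x_\gamma x_{\sigma\gamma}$
with $c_\gamma=c_{\sigma\gamma}\ne0$. Every $T$-weight component of $Q$
vanishes on $\V_\g(X)$. Lemma \ref{lem:mono} therefore yields:
\begin{itemize}
\item[$(**)$] If $\gamma\in\Phi$ and $(\gamma,\sigma\gamma)\ge0$, then
$\gamma+\sigma\gamma=\gamma'+\sigma\gamma'$ for some
$\gamma'\in\Phi\setminus\{\gamma,\sigma\gamma\}$.
\end{itemize}
By Cartan's classification, an irreducible pair outside the list falls under
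one of four cases.

\emph{Case 1: $\g^\tau$ has non-zero centre.} Then $\tau=\exp(\ad z)$ for
some $z$ in this centre. As $z\in\p_X$, the subalgebra $\p_X$ is
$\tau$-stable. So $G^\tau P_X$ is closed by
\cite[Lemma 4.5, Proposition 3.8]{K12}.

\emph{Case 2: $\tau$ interchanges two simple factors.} Then $\gamma$ and
$\sigma\gamma$ belong to different factors, so the pair is determined by its
sum. By $(**)$, $\Phi$ is empty.

\emph{Case 3: $\tau$ is inner and $\g$ is of type $A$, $D$, $E$ or $G_2$.}
Then $\tau$ acts on $\f j$ as an element of order at most two in the Weyl
group, that is, as a product of reflections in orthogonal roots. If
$\Phi\ne\emptyset$, it therefore contains a root $\gamma=\sigma\gamma$. Now
$(**)$ gives a root $\gamma'\ne\gamma$ with
$\langle\gamma',\gamma^\vee\rangle=2$. This is impossible in these types.

\emph{Case 4: $(\f{sl}_n,\f{so}_n)$.} Here $\tau x=-x^*$, with the adjoint
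taken for a symmetric form $\langle\,,\rangle$. Let $v_1,\dots,v_n$ be a
weight basis, of weights $\epsilon_1,\dots,\epsilon_n$, in which $\f b$ is
upper triangular. There is an involution $i\mapsto i'$ of the indices such
that $\sigma\epsilon_i=\epsilon_{i'}$, and $\langle v_i,v_j\rangle\ne0$
exactly when $j=i'$.

Suppose $\gamma=\epsilon_i-\epsilon_j\in\Phi$, so that $i<j$ and $i'<j'$.
Then $i'\ne j$, whence $(\gamma,\sigma\gamma)\ge0$. By $(**)$, the roots
$\epsilon_i-\epsilon_{j'}$ and $\epsilon_{i'}-\epsilon_j$ also lie in
$\Phi\subset\Delta(\f u)$. So $\Delta(\f u)$ contains a simple root
$\alpha=\epsilon_k-\epsilon_{k+1}$ with $i,i'\le k<j,j'$. Put
$a=v_i+v_{i'}$ and $b=v_j+v_{j'}$. The rank one map
$x=\langle\,\cdot\,,b\rangle a$ kills $v_1,\dots,v_k$ and has image in their
span. Hence it lies in the closure of $\operatorname{Ad}(B)\g_\alpha$, and
so in $\V_\g(X)$. But
$\operatorname{tr}(xx^*)=\langle a,a\rangle\langle b,b\rangle\ne0$, contrary
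to \eqref{eq:Q}. So $\Phi$ is empty. \qed

\subsection{Proof of (i)$\Rightarrow$(ii)}\label{ss:exc}

We construct a counterexample to (i) for each pair in the list. For a
product of pairs, one lets the other factors act trivially. The construction
starts from the minimal nilpotent orbit of $\f{so}_{m+1}$, which covers a
nilpotent orbit of $\f{so}_m$; this is one of the shared orbits of
Brylinski--Kostant \cite{BK}.

\begin{lemma}\label{lem:Levi}
For each pair in the list there is a $\tau$-stable parabolic subalgebra with
$\tau$-stable Levi decomposition $\f q=\f m+\f v$ such that
$([\f m,\f m],[\f m,\f m]^\tau)\simeq(\f{so}_{m+1},\f{so}_m)$, where $m=4$
or $5$.
\end{lemma}

\begin{proof}
In the classical cases, use a regular element of a torus of $G^\tau$ acting
on a sum of hyperbolic planes of the natural representation. Choose the
planes so that their orthogonal complement carries the pair
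$(\f{sl}_4,\f{sp}_4)$, or $(\f{so}_{m+1},\f{so}_m)$ with $m\equiv p \bmod 2$,
or $(\f{sp}_4,\f{sp}_2\oplus\f{sp}_2)$, respectively.

In the exceptional cases we use Bourbaki's numbering. For $\f f_4$, let
$\tau$ act on $e_{\alpha_1},\dots,e_{\alpha_4}$ by the signs $(\pm,+,-,+)$.
Long roots have even $\alpha_3$-coefficient, so $\g^\tau$ contains all long
root spaces exactly when the first sign is $+$. The two choices thus give
$\f{so}_9$ and $\f{sp}_6\oplus\f{sl}_2$. Take the Levi subalgebra of
$\{\alpha_2,\alpha_3\}$.

For $\f e_6$, the pinned diagram automorphism gives $\f f_4$. Changing its
sign on $e_{\pm\alpha_2}$ removes $16$ root spaces from the fixed algebra,
and gives $\f{sp}_8$, of dimension $36$. In both cases take the Levi
subalgebra of $\{\alpha_3,\alpha_4,\alpha_5\}$.
\end{proof}

Write $\CC^{m+1}=\CC v_0\oplus\CC v_1\oplus W$ orthogonally, with $v_0,v_1$
unit vectors and $\f{so}_m$ the stabilizer of $v_0$. Identify $\f{so}_{m+1}$
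with $\bigwedge^2\CC^{m+1}$, and put $\ell=v_1+\sqrt{-1}\,v_0$. Choose a
Borel subalgebra $\f b\subset\f q$ whose image in $\f{so}_{m+1}$ stabilizes
$\CC\ell$. Let $X$ be a simple highest weight module whose highest weight
restricts to $(-\frac{m-3}2,0,\dots,0)$ on $\f{so}_{m+1}$.

The highest weight vector generates the scalar module of $\f{so}_{m+1}$ at
the first non-zero Wallach point. This is the quotient of $S(W)$ by its
quadratic invariant, and its associated variety is
$\{\ell\wedge w:w\in W,\ \langle w,w\rangle=0\}$. The algebra $\s=\g^\tau$
is semisimple, and Lemma \ref{lem:AV} gives
\[
\pr_\s\V_\g(X)\subset
Z:=\{v_1\wedge w:w\in W,\ \langle w,w\rangle=0\}+\f v^\tau .
\]
The set $Z$ consists of nilpotent elements and is orthogonal to
$\f{so}(W)+\f v^\tau$. The connected group with this Lie algebra has finitely
many orbits on the flag variety of $\s$. This follows from the Bruhat
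decomposition, because $SO_{m-1}$ has finitely many orbits on the flag
variety of $SO_m$. So $\pi^{-1}(Z)$ lies in a finite union of conormal
bundles, and $Z$ is isotropic. By Theorem \ref{thm:main}, $X|_{\g^\tau}$ is
discretely decomposable.

On the other hand, $\p_X\cap\f{so}_{m+1}$ is the stabilizer of $\CC\ell$, so
the nilradical $\f u$ of $\p_X$ contains $\ell\wedge W$. Thus $\pr_\s(\f u)$
contains the non-nilpotent elements $v_1\wedge w$ with
$\langle w,w\rangle\ne0$. As $\pr_\s(\f u)$ is the orthogonal complement of
$\s\cap\p_X$ in $\s$, this subalgebra is not parabolic. By
\eqref{eq:closed}, $G^\tau P_X$ is not closed. \qed

\begin{remark}
In these examples no simple $\g^\tau$-submodule of $X$ is a highest weight
module. Indeed, a Borel subalgebra of $\g^\tau$ with an eigenvector in $X$
would lie in $\p_X$.
\end{remark}

\end{document}
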